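\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rema}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\begin{center}
\LARGE{On Theta-Null Maps And Their Degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The moduli space of abelian surfaces with a level 3 structure and an odd theta characteristic is known to be birational to $\pr^3$ through its theta-null map. We study this map in every dimension $g$, for polarizations of odd degree and characteristics of both parities. For the type $(1,\dots,1,d)$ we prove that it always has maximal rank and we determine exactly when it is birational onto its image. If $g\geq3$, this happens if and only if the target has larger dimension than the moduli space. It follows that, for each $g$, the map is birational onto its image for all but finitely many odd types. We also show that it is a birational isomorphism with a projective space in exactly five cases. One of them gives the rationality of the moduli space of $(1,7)$-polarized surfaces with a level structure and an even theta characteristic.
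\end{abstract}

\parindent=0pt
\parskip=5pt

\section*{Introduction}

The study of abelian surfaces through their third order theta constants goes back to Burkhardt and Coble, and its modular meaning was explained by van der Geer \cite{vdG}. In \cite{Bo} Bolognesi constructed the moduli space of principally polarized abelian surfaces with a symmetric level 3 theta structure and an odd theta characteristic. He proved that the theta-null map is a birational isomorphism between this space and $\pr^3$. Gruson and Sam \cite{GS} describe the open subset of $\pr^3$ that corresponds to Jacobians.

The construction makes sense in any dimension. Let $D=(d_1,\dots,d_g)$, with $d_1|\cdots|d_g$, be a polarization type of odd degree $d=d_1\cdots d_g\geq 3$. Let $\A_g(D)^\pm$ be the moduli space of complex abelian varieties $A$ with an even (resp. odd) symmetric line bundle $L$ of type $D$ and a symmetric theta structure. We set
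$$N_g=\dim\A_g(D)^\pm=\frac{g(g+1)}2,\qquad n=h^0(A,L)_+=\frac{d\pm1}{2}.$$
The values at the origin of the even sections of $L$ define the theta-null map
$$Th^\pm:\A_g(D)^\pm\dashrightarrow\pr^{n-1}.$$
Bolognesi's theorem is the odd case of $D=(3,3)$.

The classical results of Igusa and Mumford \cite{Ig,Mu1} on theta-null maps concern divisible polarizations. For surfaces of type $(1,d)$ with $d\geq9$, birationality comes from the work of Gross and Popescu \cite{GP1,GP2}. The resulting models in the odd case were studied by Bolognesi and Massarenti \cite{BM}. These arguments recover $A$ from the quadrics containing it. When $d<2^{g+1}-1$ one does not expect any such quadric, and we know of no earlier result on the degree of $Th^\pm$ for primitive polarizations in dimension $g\geq3$. Our main theorem gives the exact answer, which is quadratic in $g$.

\begin{main}\label{A}
Let $D=(1,\dots,1,d)$ with $d\geq 3$ odd. The image of $Th^\pm$ has dimension $\min(N_g,n-1)$. The map $Th^\pm$ is birational onto its image if and only if
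$$n\geq N_g+2,\qquad\text{or}\qquad n=N_g+1\ \text{ and }\ g\leq2.$$
\end{main}

For $g\geq3$ the condition reads $d\geq g^2+g+3$ in the even case and $d\geq g^2+g+5$ in the odd case. For arbitrary types we deduce the following two statements.

\begin{main}\label{B}
Let $D$ be any type of odd degree. If $d_g\geq g^2+g+4\mp1$, then $Th^\pm$ is birational onto its image.
\end{main}

\begin{main}\label{C}
Let $D$ be any type of odd degree $d\geq3$. The map $Th^\pm$ is a birational isomorphism onto $\pr^{n-1}$ exactly for the five spaces
$$\A_1(3)^+,\quad \A_1(5)^-,\quad \A_2(1,7)^+,\quad \A_2(1,9)^-,\quad \A_2(3,3)^-.$$
\end{main}

The first two cases are classical, the fourth is in \cite{GP2,BM}, and the fifth is the theorem of \cite{Bo}, which we quote. The rationality of $\A_2(1,7)^+$ and the completeness of the list seem to be new. We do not decide whether the criterion of Theorem \ref{A} holds for the non-cyclic types left out by Theorem \ref{B}, which are finite in number for each $g$. We do not treat types of even degree.

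The proof of Theorem \ref{A} is an induction on $g$ with $d$ fixed. Let $X_g\subset\pr^{n-1}$ be the closure of the image in dimension $g$. The universal Kummer variety $\K_{g-1}$ is a boundary divisor of the moduli space, and we have a commutative diagram of rational maps
$$\begin{array}{ccl}
\K_{g-1}&\subset&\overline{\A_g(D)^\pm}\\
\downarrow&&\ \ \downarrow Th^\pm\\
X_{g-1}&\subset&\ \ X_g.
\end{array}$$
After blowing up $X_{g-1}$, each Kummer variety is mapped by the even sections that vanish to order four at the origin. This is the analogue of the system $\Gamma_{00}$ of van Geemen and van der Geer \cite{GG}. In Section 2 we prove that it is birational. To compute the degree of $Th^\pm$ we must then exclude other preimages, including those that lie over the unknown base locus of the theta constants. These would be ruled by a lemma of Abhyankar, which we use in the spirit of Matsusaka and Mumford \cite{MM}, whereas $\K_{g-1}$ is not uniruled (Section 3). The theorems are proved in Section 4.

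\section{Theta characteristics and theta-null maps}

\subsection{Moduli spaces and theta functions}\label{s:setup}

The references for this section are \cite{BL,Ig}, and \cite{Bo,BM} for theta characteristics. Let $\Lambda$ be a symplectic lattice of type $D$, let $K(D)=\Lambda^*/\Lambda$, and let $\kappa:\Lambda/2\Lambda\to\Z/2\Z$ be a theta characteristic of the chosen parity. Let $\widetilde\Gamma\subset Sp(\Lambda)$ be the stabilizer of $\kappa$, let $\Gamma^{lev}\subset Sp(\Lambda)$ be the kernel of the action on $K(D)$, and put $\Gamma^\pm=\widetilde\Gamma\cap\Gamma^{lev}$. The maps $\widetilde\Gamma\to Sp(K(D))$ and $\Gamma^{lev}\to Sp(2g,\mathbb F_2)$ are surjective. Since $d$ is odd, a level structure lifts to a unique symmetric theta structure, and $\A_g(D)^\pm=\HH_g/\Gamma^\pm$.

Until Section \ref{s:any} the type is $(1,\dots,1,d)$. We fix $d$ and the parity, and we write $\A_{g,d}$, $\Gamma$ and $Th$. We put $\e(x)=\exp(2\pi ix)$ and $Q[m]=m^tQm$.

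Let $\delta=0$ in the even case and $\delta=1$ in the odd case. Let $V$ be the space of functions $c$ on $\Z+\delta/2$ with $c(m+d)=(-1)^\delta c(m)$. In every dimension $g$ we identify $c$ with the series
$$f(\tau,z)=\sum_{m\in\Z^g+\delta e_1/2}c(m_1)\,\e\big(\tfrac12\tau[m]+m^tz\big).$$
These series are the sections of $L$ on $A_\tau=\C^g/(\Z^g+\tau\,\mathrm{diag}(d,1,\dots,1)\Z^g)$. The even and the odd ones form subspaces $V_+$ and $V_-$, with $\dim V_+=n$. An element of $\Gamma$ multiplies all of them by the same factor of automorphy, of weight $1/2$, whose multiplier is an eighth root of unity. The group $\widetilde\Gamma$ acts on $\pr V_\pm$ through the Weil representation of $SL(2,\Z/d\Z)$.

We denote by $\theta(\tau,z)\in V_+^*$ the evaluation at $(\tau,z)$, and we put $\theta(\tau)=\theta(\tau,0)$. Thus $Th(\tau)=[\theta(\tau)]$. The variety $X_g$ spans $\pr^{n-1}$, because an even $c$ can be read off from the Fourier coefficients of $f(\tau,0)$. We write $\widehat X_g$ for its affine cone and set
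$$W_\tau=\{f\in V_+\ |\ \mathrm{mult}_0f(\tau,\cdot)\geq4\}.$$
By the heat equation, $W_\tau$ is the annihilator of $\theta(\tau)$ and of its first derivatives in $\tau$. For general $\tau$ it is therefore the conormal space of $\widehat X_g$ at $\theta(\tau)$.

If $\tau=\left(\begin{smallmatrix}\tau_1&\zeta^t\\ \zeta&\tau_2\end{smallmatrix}\right)$ with $\tau_1\in\HH_k$ and $k\geq1$, then
\begin{equation}\label{split}
f(\tau,(z,w))=\sum_{\alpha\in\Z^{g-k}}\e\big(\tfrac12\tau_2[\alpha]+\alpha^tw\big)\,f(\tau_1,z+\zeta^t\alpha).
\end{equation}

\begin{rema}\label{r:ell}\rm
On an elliptic curve we have $V_+=f_0\cdot\langle1,\wp,\dots,\wp^{n-1}\rangle$, where $f_0$ vanishes to order $2n-2$ at the origin and its other zeros are 2-torsion points. Hence the vanishing orders of $V_+$ at the origin are $0,2,\dots,2n-2$. In the same way those of $V_-$ are $1,3,\dots,2\dim V_--1$. Moreover a divisor of degree at most $n$ imposes independent conditions on $V_+$, provided that its support contains no 2-torsion point and no two opposite points.
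\end{rema}

\subsection{Moore matrices}

For $k\in\Z/d\Z$ let $x_k\in V$ be given by $c(m)=(-1)^{\delta(m-\delta/2)}$ if $2m\equiv2k$ mod $d$, and $c(m)=0$ otherwise. Let $T(z)$ be the $d\times2^g$ matrix with entries
$$T_{k,\epsilon}(z)=\sum_{u\equiv\epsilon\ (2),\ u_1\equiv2k\ (d)}\e\big(\tfrac14\tau[u]+\tfrac12u^tz\big),\qquad\epsilon\in(\Z/2\Z)^g,$$
where $u$ runs over $\Z^g$. Taking the sum and the difference of the summation indices gives the addition formula (compare \cite[\S2]{GP1})
\begin{equation}\label{moore}
M(z,z'):=\big(x_{i+j}(z)\,x_{i-j}(z')\big)_{i,j}=T(z+z')\,J\,T(z-z')^t.
\end{equation}
Here $J$ is a signed permutation matrix, symmetric if $\delta=0$ and skew-symmetric if $\delta=1$. The matrix $T$ does not depend on $\delta$.

\begin{lem}\label{l:T}
If $d\geq2^{g+1}-1$, then $T(0)$ has rank $2^g$ for general $\tau$.
\end{lem}

\textit{Proof:} Take a basis $b_1,\dots,b_g$ of $\Z^g$ such that $b_i$ has first coordinate $2^{i-1}$. Let $Q[\sum a_ib_i]=\sum a_i^2-\varepsilon\sum_{i<j}a_ia_j$, with $\varepsilon>0$ small. The shortest vectors in the classes modulo 2 are the vectors $\pm\sum_{i\in I}b_i$. Their first coordinates $0,\pm1,\dots,\pm(2^g-1)$ are distinct modulo $d$. For $\tau=isQ$ and $s\to\infty$, the normalized columns of $T(0)$ thus tend to vectors with disjoint supports. $\square$

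\subsection{Divisorial valuations}

If $F/F_0$ is a finite extension of fields of characteristic zero and $\nu_0$ is a discrete valuation of $F_0$, then
\begin{equation}\label{ef}
[F:F_0]=\sum_{\nu|\nu_0}e(\nu/\nu_0)\,f(\nu/\nu_0),
\end{equation}
where $e$ is the ramification index and $f$ is the residue degree. We will control the terms of this sum by the following result.

\begin{lem}[\cite{Ab}; \cite{Ko}, VI.1]\label{l:Ab}
Let $Y$ be an integral scheme, smooth and projective over $\C$ or over $\C[[t]]$. Let $\nu$ be a discrete valuation of its function field, whose center $Z$ lies in the closed fiber and whose residue field has transcendence degree $\dim Y-1$ over $\C$. If $Z$ is not a divisor of $Y$, then the residue field of $\nu$ is ruled over $\C(Z)$.
\end{lem}

We also recall that a Kummer variety of dimension at least 2 is not uniruled, since it has canonical singularities and torsion canonical class.

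\section{Even theta functions on a general abelian variety}

\subsection{The rank of the theta-null map}

Let $g\geq2$ and $h=g-1$. We take $k=1$ and $\zeta=2\pi i\,tv$ in (\ref{split}), with $v\in\C^h$. This defines an arc $\tau(t)$ in $\HH_g$. We have $A_{\tau(0)}=E\times B$, where $E$ is an elliptic curve and $B$ is principally polarized, with Riemann theta function $\vartheta$. Formula (\ref{split}) becomes
\begin{equation}\label{arc}
f(\tau(t),(z,w))=\sum_{j\geq0}\frac{t^j}{j!}\,\partial_v^j\vartheta(w)\,f^{(j)}(\tau_1,z).
\end{equation}

\begin{lem}\label{l:jets}
Let $(\tau_2,v)$ be general. The $N_g+1$ functions of one variable $y$
$$\vartheta(yv),\quad y^2\vartheta(yv),\quad y\,\partial_i\vartheta(yv),\quad\partial_i\partial_j\vartheta(yv)\qquad(1\leq i\leq j\leq h)$$
form a basis of the even power series modulo $y^{2N_g+2}$. The $g$ functions $y\vartheta(yv)$ and $\partial_i\vartheta(yv)$ form a basis of the odd power series modulo $y^{2g+1}$.
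\end{lem}

\textit{Proof:} Let $\tau_2=isQ$ with $Q[\alpha]=\sum\alpha_i^2+\varepsilon\sum_{i<j}\alpha_i\alpha_j$ and $\varepsilon>0$ small. The shortest vectors with $\alpha_i\neq0$ are $\pm e_i$. For $i<j$, the shortest vectors with $\alpha_i\alpha_j\neq0$ are $\pm(e_i-e_j)$. Put $a=2\pi v$. As $s\to\infty$, suitable multiples of the even functions tend to
$$1,\quad y^2,\quad y\sin a_iy,\quad\cos a_iy,\quad\cos(a_i-a_j)y\quad(i<j).$$
For general $a$ these are a basis of the even solutions of an equation $P(d^2/dy^2)\phi=0$, where $P$ is a polynomial of degree $N_g+1$. Such a solution is determined by its first $N_g+1$ even Taylor coefficients. The odd functions tend to $y$ and $\sin a_iy$, and the same argument applies. $\square$

\begin{prop}\label{p:rank}
\begin{enumerate}
\item For all $g\geq1$ we have $\dim X_g=\min(N_g,n-1)$.
\item Let $m=n-N_g-2\geq0$ and let $(\tau_2,v)$ be general. As $t\to0$, the space $W_{\tau(t)}$ tends to $f_0\cdot\langle1,\wp,\dots,\wp^m\rangle$.
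\item If $\dim V_-\geq g$ and $\tau$ is general, the gradients at $0$ of the odd sections span $T_0^*A_\tau$.
\end{enumerate}
\end{prop}

\textit{Proof:} For $g=1$ we use Remark \ref{r:ell}. Let $g\geq2$. By (\ref{arc}), the values at the origin of $f$, $t^2\partial_z^2f$, $t\partial_z\partial_{w_i}f$ and $\partial_{w_i}\partial_{w_j}f$ are the numbers $\phi(t\partial_z)f(\tau_1,0)$, where $\phi$ runs over the even functions of Lemma \ref{l:jets}. We take linear combinations and divide by powers of $t$. For $t\neq0$, the equations of $W_{\tau(t)}$ then take the form
$$f^{(2j)}(\tau_1,0)+O(t)=0,\qquad0\leq j\leq N_g.$$
Remark \ref{r:ell} now gives the first two assertions. The third follows in the same way from the odd functions of Lemma \ref{l:jets}. $\square$

\subsection{Sections vanishing to order four}

In the rest of this section the dimension is called $p$, because the results will be applied with $p=g-1$.

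\begin{prop}\label{p:kum}
Let $p\geq2$ and $n\geq N_{p+1}+2$. For general $\tau\in\HH_p$, the linear system $W_\tau$ maps $A_\tau/\pm1$ birationally onto its image.
\end{prop}

\textit{Proof:} We take the arc $\tau(t)$ in $\HH_p$ with $(\tau_1,\tau_2,v)$ very general. It defines an abelian scheme $Y$ over $\C[[t]]$ with closed fiber $E\times B$, where $B$ is simple of dimension $p-1$. It suffices to prove the assertion for the generic fiber of $Y$.

Let $F$ be the function field of $Y$, and let $F_0$ be the subfield generated over $\C((t))$ by the quotients of elements of $W_{\tau(t)}$. Let $\nu$ be the valuation given by the closed fiber, and let $k_0\subset\C(E\times B)$ be the residue field of $\nu_0=\nu|_{F_0}$. We claim that
\begin{equation}\label{k0}
k_0=\C\big((E\times B)/\pm1\big).
\end{equation}

We have $m=n-N_p-2\geq p+1$. By Proposition \ref{p:rank}, $W_{\tau(t)}$ has a basis $s_0,\dots,s_m\in V_+[[t]]$ such that $s_i=f_0\wp^i+O(t)$ on $E$. On $E$ we put $y=s_1/s_0$. Then $s_i/s_0=\psi_i(y)$, where $\psi_i\in\C(y)[[t]]$ and $\psi_i=y^i+O(t)$.

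Let $\langle\ \rangle$ be the linear operation that replaces the power $\xi^j$ of an auxiliary variable by $\partial_v^j\vartheta(w)$. For a function $\chi$ on $E$ we define the power series in $t$
$$I[\chi]=\frac{\langle(s_0\chi)(z+t\xi)\rangle}{\langle s_0(z+t\xi)\rangle}.$$
By (\ref{arc}), the generators of $F_0$ are $\eta_i=I[\psi_i(y)]$. Put $\eta=\eta_1$. Then
$$y(z+t\xi)-\eta=t\,\wp'(z)\,(\xi-\partial_v\log\vartheta)+O(t^2).$$
Treating $\eta$ as a constant inside $I$, we obtain
$$\mu_j:=I[(y-\eta)^j]=t^j\wp'(z)^jM_j(w)+O(t^{j+1}),\qquad M_j=\langle(\xi-\partial_v\log\vartheta)^j\rangle/\vartheta.$$
Taylor's formula gives
$$\eta_i=\sum_{j=0}^m\frac{\psi_i^{(j)}(\eta)}{j!}\,\mu_j+O(t^{m+1}),\qquad0\leq i\leq m.$$
The residue of $\eta$ is $\wp$, which is transcendental over $\C$. So the matrix $(\psi_i^{(j)}(\eta)/j!)$ has entries in the completed valuation ring of $\nu_0$. Modulo $t$ it is triangular with diagonal entries 1. Inverting it, we find that $k_0$ contains $\wp$ and $\wp'^jM_j$ for $j\leq m$.

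Hence $k_0(\wp')$ contains $\C(E)$ and $M_2,\dots,M_m$. Let $u=\partial_v^2\log\vartheta\in\C(B)$ and $u_j=\partial_v^ju$. We have the identity
$$\log\sum_{j\geq0}M_j\frac{s^j}{j!}=\sum_{j\geq2}u_{j-2}\frac{s^j}{j!}.$$
Since $m\geq p+1$, the field $k_0(\wp')$ contains $u_0,\dots,u_{p-1}$.

These $p$ functions on $B$ are algebraically dependent. Let $u_r$ be the first that is algebraic over the preceding ones. Differentiating its minimal equation expresses $u_{r+1}$ rationally in $u_0,\dots,u_r$. If $u_0,\dots,u_r$ take the same values at two points $w,w'$ of a general fiber, then so do all the $u_j$, and $u(w+sv)=u(w'+sv)$ for all $s$. The line $\C v$ is Zariski dense in $B$, so $u$ is invariant under translation by $w'-w$. The polar locus of $u$ is the theta divisor, which forces $w=w'$. Thus $u_0,\dots,u_r$ generate $\C(B)$.

We have shown that $k_0(\wp')=\C(E\times B)$. As $\wp'^2\in k_0$ and all elements of $k_0$ are even, this proves (\ref{k0}).

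In particular $F/F_0$ is finite. The residue field of any extension of $\nu_0$ to $F$ is finite over $k_0$, so it is not ruled. By Lemma \ref{l:Ab} the extension is $\nu$. Since $t\in F_0$, formula (\ref{ef}) gives $[F:F_0]=2$. $\square$

\subsection{Jets of order two}

\begin{prop}\label{p:two}
Let $p\geq2$ and $n\geq N_{p+1}+2$. For general $\tau\in\HH_p$, the space $V_+$ generates the 2-jets of $L$ outside a subset of $A_\tau$ of codimension at least 2.
\end{prop}

\textit{Proof:} We will find one $\tau$ and a real 2-torus $\Sigma$ mapping to $A_\tau$, with $\int_\Sigma c_1(L)\neq0$, along which 2-jets are generated. By compactness this persists for nearby $\tau$. For very general $\tau$ we have $NS(A_\tau)=\Z L$, so every nonzero effective divisor meets $\Sigma$. This implies the assertion.

We use (\ref{split}) with $k=1$, general $\tau_1$ and $\zeta$, and $\tau_2=isQ/\pi$. Here $Q$ is positive definite of size $h=p-1$, and its entries $Q_{ij}$, $i\leq j$, are linearly independent over $\Q$. Fix a very general $a\in\mathbb R^h$. We define $\Sigma$ by
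$$(z,w)=\big(\gamma(u),\ \tau_2(a+ue_1)+\varphi e_1\big),\qquad(u,\varphi)\in[0,1]^2,$$
where $\gamma$ is a path in $\C$ with $\gamma(1)=\gamma(0)+\zeta_1$. Then $\int_\Sigma c_1(L)=\pm1$.

Let $\PP$ be the space of polynomials $P(\alpha,y)$ of degree at most 2 in $h+1$ variables. It has dimension $N_{p+1}$. Up to a common factor, the derivatives of order at most 2 at a point of $\Sigma$ span the functionals
\begin{equation}\label{fun}
f\mapsto\sum_{\alpha\in\Z^h}\lambda_\alpha\,P(\alpha,\partial_z)f(\tau_1,\gamma(u)+\zeta^t\alpha),\qquad P\in\PP,
\end{equation}
where $|\lambda_\alpha|=e^{-s\omega_u(\alpha)}$ and $\omega_u(\alpha)=Q[\alpha+a+ue_1]$.

Fix $u$, and let $S_1,S_2,\dots$ be the level sets of $\omega_u$ in increasing order. Let $\PP_k$ consist of the $P$ with $P(\alpha,\cdot)=0$ for all $\alpha\in S_1\cup\dots\cup S_{k-1}$. Let $G_k\cong\PP_k/\PP_{k+1}$ be its image in $\C[y]^{S_k}$. For $\alpha\in S_k$, let $n_\alpha\geq0$ be the least integer such that $\deg P(\alpha,\cdot)<n_\alpha$ for all $P\in\PP_k$. We claim that
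\begin{equation}\label{len}
\sum_\alpha n_\alpha\leq\dim\PP+2\leq n.
\end{equation}

The space $\PP_k$ is graded by the degree in $y$. It is stable under $l(\alpha)\partial/\partial y$ for every affine function $l$. Suppose that $|S_k|\leq2$ and $G_k\neq0$. Then $G_k$ contains the monomial $y^b$, placed at $\alpha$ alone, for every $\alpha\in S_k$ and $b<n_\alpha-1$. It is strictly larger than the span of these monomials. Hence
$$\sum_{\alpha\in S_k}n_\alpha\leq\dim G_k+|S_k|-1.$$

By the choice of $a$, the point $-a-ue_1$ lies on at most one of the hyperplanes that bisect, for $Q$, a pair of points of $\Z^h$. If $\{\alpha,\alpha'\}$ and $\{\beta,\beta'\}$ have the same bisector, then $\alpha-\alpha'$ and $\beta-\beta'$ are parallel and $(\alpha-\alpha')^tQ(\alpha+\alpha'-\beta-\beta')=0$. By the choice of $Q$ we get $\alpha+\alpha'=\beta+\beta'$. So every $S_k$ has at most two elements, and those with two elements all lie on one line. A polynomial of degree at most 2 that vanishes at four points of this line vanishes on it. Thus at most two such $S_k$ have $G_k\neq0$, and (\ref{len}) follows.

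The $\alpha$ with $n_\alpha>0$ lie in a finite set independent of $u$. By avoiding a discrete subset of $\C$, we choose $\gamma$ so that the corresponding points $\gamma(u)+\zeta^t\alpha$ of $E$ are always distinct, not of order two or zero, and not opposite. By Remark \ref{r:ell} and (\ref{len}), the functionals $f^{(b)}(\tau_1,\gamma(u)+\zeta^t\alpha)$, $b<n_\alpha$, are then independent on $V_+$.

Suppose that 2-jets are not generated at points $(u_s,\varphi_s)$, for a sequence $s\to\infty$ with $u_s\to u$. Take the filtration attached to $u$ and fix a complement of $\PP_{k+1}$ in each $\PP_k$. For each $s$, choose a basis of this complement for which the vectors $(\lambda_\alpha P(\alpha,\cdot))_{\alpha\in S_k}$ are orthonormal. Its elements have norm $e^{s\omega_u(S_k)+o(s)}$, so the later level sets contribute to (\ref{fun}) a sum that tends to zero. Along a subsequence, the resulting $\dim\PP$ functionals converge to linearly independent functionals on $V_+$. This is a contradiction. $\square$

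\section{Divisors on the compactified moduli space}

In this section $g\geq3$ and $p=g-1$. We use (\ref{split}) with $k=p$, and we write $z=\zeta^t\in\C^p$ and $q=\e(\tau_2/2)$.

\subsection{The boundary divisors of corank one}

The boundary divisors of corank one of $\A_{g,d}$ correspond to the $\Gamma$-orbits of primitive vectors $\pm\ell\in\Lambda$ \cite{AMRT}. The standard one is defined by $q=0$, and $q$ is a local parameter along it. It is the universal Kummer variety $\K_p\to\A_{p,d}$, with coordinates $(\tau_1,\pm z)$. Near it we have
\begin{equation}\label{cusp0}
\theta(\tau)=\theta(\tau_1)+2q\,\theta(\tau_1,z)+O(q^4).
\end{equation}
In particular $Th$ maps $\K_p$ onto $X_p$.

The group $\Gamma$ contains the classical theta subgroup $\Gamma_\vartheta\subset SL(2,\Z)$ acting on the last coordinate. This subgroup has two cusps. Let $\sigma\in SL(2,\Z)$ change the characteristic $[0,0]$ into $[1/2,0]$. The expansion at the second cusp is, up to a common nonzero factor,
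\begin{equation}\label{cusp1}
\theta(\sigma\tau)\sim\sum_{j\in\Z+1/2}q^{j^2}\theta(\tau_1,jz)=2q^{1/4}\big(\theta(\tau_1,z/2)+O(q^2)\big).
\end{equation}

\begin{lem}\label{l:bd}
If $n\geq N_g+2$, then $\K_p$ is the only boundary divisor of corank one whose image is $X_p$.
\end{lem}

\textit{Proof:} Let $\langle\ell,\Lambda\rangle=d'\Z$. Suppose first that $d'>1$. The transvection $x\mapsto x+\frac2{d'}\langle x,\ell\rangle\ell$ lies in $\widetilde\Gamma$ and fixes the divisor of $\ell$ pointwise. It is nontrivial on $K(D)$. Its projective action on $V$ is conjugate to $x_k\mapsto\rho^{k^2}x_k$, for some $d$-th root of unity $\rho\neq1$. This is not scalar on $V_+$, as $\rho$, $\rho^4$ and $\rho^9$ are not all equal. The image of the divisor therefore lies in a proper linear subspace, so it is not $X_p$.

If $d'=1$, then $\ell$ lies in a unimodular plane of $\Lambda$ on which $\kappa$ is even. Its orthogonal complement has type $(1,\dots,1,d)$ and the same parity as $\Lambda$. By Section \ref{s:setup}, any two such complements are isomorphic, compatibly with $\kappa$ and with the level structure. Hence the $\Gamma$-orbit of $\ell$ is determined by $\kappa(\ell)$. The two orbits give (\ref{cusp0}) and (\ref{cusp1}). By Proposition \ref{p:two} and the heat equation, the image of the second has dimension $N_p+p>\dim X_p$. $\square$

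\subsection{The universal Kummer variety}

\begin{prop}\label{p:nu}
If $p\geq2$ and $d\geq15$, then $\K_p$ is not uniruled.
\end{prop}

\textit{Proof:} The general fiber of $\K_p\to\A_{p,d}$ is not uniruled. For $p\geq3$ we will show that the base is not uniruled either, which suffices. For $p\geq6$ the base is a finite cover of the principally polarized moduli space $\A_p$, which has non-negative Kodaira dimension by \cite{Mu2} for $p\geq7$ and by \cite{DSS} for $p=6$.

For $p\leq5$ we construct differential forms from products of eight theta functions, so that the multiplier is trivial. We recall that a square integrable holomorphic form of top degree extends to any smooth projective model.

Let $p=2$ or $3$. By Lemma \ref{l:T}, $T(0)$ has a nonzero maximal minor $\Delta$, with set of rows $I$. The group $\Gamma^{lev}$ acts trivially on the odd part of the Heisenberg group of $L^2$. So it transforms $T(0)$, in weight $1/2$, by right multiplication by constant matrices. Thus $\Delta$ is a modular form of weight $2^{p-1}$ for $\Gamma^{lev}$, possibly with a character.

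It is a cusp form. Indeed every transform of $\Delta$ under $Sp(2p,\Z)$ is a linear combination of determinants of the second order theta functions at torsion points of odd order. The Fourier indices of such a determinant are $\frac14\sum_\epsilon u_\epsilon u_\epsilon^t$, where $u_\epsilon$ is a 2-integral vector congruent to $\epsilon$ modulo 2. They are positive definite.

For $p=2$, formula (\ref{moore}) shows that $\Delta^2=\pm\det M(0,0)_{I,I}$ has degree 8 in the theta constants. It is a cusp form of weight 4 with trivial character. Then $\Delta^2\,d\tau\wedge dz_1\wedge dz_2$ is invariant under $z\mapsto-z$ and square integrable. It gives a nonzero canonical form on a smooth projective model of $\K_2$.

For $p=3$, formula (\ref{moore}) with $\delta=1$ shows that $\Delta=\pm\mathrm{Pf}\,M(0,0)_{I,I}$ has degree 8. So its character is trivial on $\Gamma^-$, and it factors through the simple group $Sp(6,\mathbb F_2)$. It is therefore trivial on $\Gamma^{lev}$. Hence $\Delta\,d\tau$ is a canonical form on a smooth projective model of $\A_{3,d}$, for both parities.

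For $p=4$, Proposition \ref{p:rank} gives $f_1,\dots,f_4\in V_-$ and $f\in V_+$ such that $\det(\partial_if_j(\tau,0))\,f(\tau,0)^4$ is nonzero. This form has weight 5 and trivial character. At every cusp the Fourier indices of the determinant are $\frac12\sum m_jm_j^t$ with independent $m_j$. So it is a cusp form, and it again gives a canonical form.

For $p=5$ we follow a construction of Freitag and Salvati Manni, see \cite{DF}. Let $\mathbb E$ be the Hodge bundle. The wedge product of the gradients of four odd sections transforms as a section of $\mathbb E^*\otimes(\det\mathbb E)^3$, up to the multiplier. Its square is a $\Gamma$-invariant section of $Sym^2\mathbb E^*\otimes(\det\mathbb E)^6=\Omega^{14}$. By Proposition \ref{p:rank} we obtain two such forms that are independent at a general point. They extend to any smooth projective model, as do all invariant holomorphic forms of less than top degree \cite{FP}. On a free rational curve through a general point, the tangent bundle is $\bigoplus\mathcal O(a_i)$ with $a_i\geq0$ and $a=\sum a_i>0$. Then $\Omega^{14}=\bigoplus\mathcal O(a_i-a)$ has at most one summand with sections. Hence there is no such curve. $\square$

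\subsection{Divisors in the interior}

For $g\geq3$, a finite index subgroup of $Sp(2g,\Z)$ has $H^1(\,\cdot\,,\Q)=0$, and its $H^2(\,\cdot\,,\Q)$ is spanned by the Hodge class (Borel's theorem, see \cite{Ts} for the range). So the rational Picard group of the quotient is spanned by the Hodge line bundle. Consequently every prime divisor of $\A_{g,d}$ is the zero set of a modular form of positive weight.

\begin{prop}\label{p:int}
If $n\geq N_g+2$, there is no prime divisor of $\A_{g,d}$ along which $\theta(\tau)\in\widehat X_p$.
\end{prop}

\textit{Proof:} Suppose that there is one, and let $\Psi$ be a modular form with this zero set. Let $R$ be a homogeneous polynomial vanishing on $X_p$. Then $\Psi$ divides a power of $R(\theta)$. At each of the two cusps, the leading Fourier-Jacobi coefficient of $\Psi$ therefore divides a power of the leading coefficient of $R(\theta)$. If $\Psi$ vanishes at the cusp, its leading coefficient is a Jacobi form of positive index. Such a form vanishes on a hypersurface $Z\subset\HH_p\times\C^p$ that dominates $\HH_p$.

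At the first cusp, (\ref{cusp0}) gives
\begin{equation}\label{R}
R(\theta(\tau))=2q\,f_R(\tau_1,z)+O(q^2),\qquad f_R=d_{\theta(\tau_1)}R\in W_{\tau_1}.
\end{equation}
For general $\tau_1$ the $f_R$ span $W_{\tau_1}$. So $Z$ would give a fixed component of $W_{\tau_1}$. For very general $\tau_1$ this is impossible, because $\dim W_{\tau_1}\geq2$ and all members of $|L|$ are reduced and irreducible.

At the second cusp, (\ref{cusp1}) would give $\theta(\tau_1,z/2)\in\widehat X_p$ on $Z$. By Proposition \ref{p:two} and the heat equation, the map $(c,\tau_1,z)\mapsto c\,\theta(\tau_1,z/2)$ is an immersion at a general point of $\C^*\times Z$. This gives $N_p+p\leq\dim\widehat X_p=N_p+1$, which is false.

So $\Psi$ vanishes at neither cusp. Fix a general $\tau_1$. Then $\Psi(\tau_1,0,\tau_2)$ is a modular form of positive weight for $\Gamma_\vartheta$ that is nonzero at both cusps. Hence it has a zero $\tau_2^0\in\HH_1$.

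Some $f_R$ has multiplicity exactly 4 at the origin. Otherwise, by the heat equation, the second fundamental form of $X_p$ would vanish and $X_p$ would be linear. This is impossible, as $X_p$ spans $\pr^{n-1}$ and has smaller dimension. Choose such an $R$, and choose $v\in\C^p$ with $\partial_v^4f_R(\tau_1,0)\neq0$.

We restrict to the surface $z=2\pi i\,tv$, with coordinates $(t,\tau_2)$. Let $\vartheta$ be the Riemann theta function of $\tau_2$ and let $c_j=(\log\vartheta)^{(j)}(0)$. By (\ref{split}) and the heat equation,
\begin{align*}
\frac{\theta(\tau)}{\vartheta(0)}&=\exp\Big(\sum_{j\geq2}\frac{c_jt^j}{j!}\partial_v^j\Big)\theta(\tau_1,0)\\
&=\theta(\tau_1+2\pi i\,c_2t^2vv^t)+\frac{c_4t^4}{24}\,\partial_v^4\theta(\tau_1,0)+O(t^6).
\end{align*}
The first term lies in $\widehat X_p$. Thus the value of $R$ on this vector is
$$\frac{c_4t^4}{24}\,\partial_v^4f_R(\tau_1,0)+O(t^6).$$
Now $-c_4$ is the value of $\wp''$ at a half period, and it is nonzero because the zeros of $\wp'$ are simple. So near $(0,\tau_2^0)$ the function $R(\theta)$ vanishes only for $t=0$. But $\Psi$ vanishes on a curve through this point that is not contained in $t=0$. This is a contradiction. $\square$

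\section{The degree of the theta-null map}

\subsection{Curves and surfaces}

\begin{prop}\label{p:low}
If $g\leq2$ and $n\geq N_g+1$, then $Th$ is birational onto its image.
\end{prop}

\textit{Proof:} In these cases $L$ is very ample on a general $A$ \cite[Chapter 10]{BL}. The moduli point is determined by the Heisenberg invariant variety $A\subset\pr^{d-1}$ together with its origin $y$, which is the theta-null point. So it suffices to recover $A$ from $y$.

Let $g=1$. Two invariant elliptic normal curves through $y$ share an orbit of $d^2>2d$ points, so they lie on the same quadrics. If $d\geq5$ they coincide. If $d=3$ and $L$ is even, then $y$ is not a flex, and only one cubic of the Hesse pencil contains it.

Let $g=2$ and $d\geq9$. The quadrics containing $A$ are spanned by those of the form $\sum_jr_jx_{i+j}x_{i-j}$. By (\ref{moore}), such a quadric vanishes on $A$ if and only if $T(0)^tr=0$. By Lemma \ref{l:T}, this is equivalent to $M(0,0)r=0$. Thus $y$ determines the quadrics through $A$. Gross and Popescu proved that these quadrics determine a general $(1,d)$-polarized surface with its level structure (\cite[\S6]{GP1} for $d\geq10$, and \cite[\S3]{GP2} for $d=9$).

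There remains the even case with $g=2$ and $d=7$. By Proposition \ref{p:rank}, $Th$ is dominant onto $\pr^3$. For $y\in\pr^3$, let $Z_y\subset\pr^6$ be the scheme defined by the $5\times5$ minors of $(x_{i+j}y_{i-j})$. By (\ref{moore}) it contains every surface with theta-null point $y$. These surfaces have degree 14. By semicontinuity, it is enough to find one $y$ such that $\dim Z_y\leq2$ and the 2-dimensional cycle of $Z_y$ has degree at most 14.

We take $y_0=y_{\pm1}=1$ and the other coordinates zero, and we put $u_i=x_{2i}$. The matrix is then symmetric. It has $u_i$ in the positions $(i,i)$, $(i+3,i+4)$ and $(i+4,i+3)$, and zeros elsewhere. If no $u_i$ vanishes, its corank is at most 2. Otherwise it splits into tridiagonal blocks, as many as there are vanishing $u_i$, and each block has corank at most 1. On $Z_y$ at least three blocks must be singular.

Up to the dihedral group, the subsets of $\Z/7\Z$ with three elements are $012$, $013$, $024$ and $014$. The following blocks are invertible.
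$$\begin{array}{l|cccc}
S&012&013&024&014\\ \hline
u_i=0\text{ exactly for }i\in S&\{4\}&\{4\}&\{4,5\}&\{1,2,3\}\\
u_i\neq0\text{ exactly for }i\in S&\{0\},\{1\}&\{1\},\{6,0\}&\{2\},\{5,6\}&
\end{array}$$
The first row shows that $Z_y$ is supported on coordinate planes. The second shows that it can only contain the seven planes of type $014$.

At the generic point of the plane $014$ the maximal ideal is $\mathfrak m=(u_2,u_3,u_5,u_6)$, and the principal submatrix on $\{0,1,3,4\}$ is invertible. The ideal of $Z_y$ is generated by the entries of its Schur complement. Modulo $\mathfrak m^2$, the diagonal entries are $u_2$, $u_5+u_1^2u_3/u_0^2$ and $u_6$. The entry $(2,6)$ is $u_3u_5\,u_4/(u_0u_1-u_4^2)$. So each of the seven planes has multiplicity at most 2. $\square$

\subsection{Higher dimension}

\textit{Proof of Theorem \ref{A}:} The dimension of the image is given by Proposition \ref{p:rank}. In particular $Th$ is not generically finite if $n\leq N_g$. By Proposition \ref{p:low} we may assume $g\geq3$. Let $p=g-1$, let $F=\C(\A_{g,d})$, and let $\nu$ be the valuation of $F$ given by $\K_p$. Its center on $X_g$ is $X_p$.

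Suppose that $n=N_g+1$ and that $Th$ is birational. Then $\nu$ is a divisorial valuation on $\pr^{N_g}$ whose center has codimension $g$. By Lemma \ref{l:Ab}, $\K_p$ is ruled over $X_p$. But $\A_{p,d}\dashrightarrow X_p$ is generically finite, so the general fiber of $\K_p\dashrightarrow X_p$ is a finite union of Kummer varieties of dimension $p\geq2$. This is a contradiction.

Suppose now that $n\geq N_g+2$, so that $d\geq15$. The field $F$ is finite over $F_0=\C(X_g)$. Let $\nu_0=\nu|_{F_0}$. Its residue field contains $\C(X_p)$, which equals $\C(\A_{p,d})$ by induction on $g$. By (\ref{R}) it also contains the quotients $f_R(\tau_1,z)/f_{R'}(\tau_1,z)$, where $R$ and $R'$ have the same degree. By Proposition \ref{p:kum} it is therefore the whole of $\C(\K_p)$. Formula (\ref{R}) also shows that $F_0$ contains an element of order 1 in $q$. Hence
$$e(\nu/\nu_0)=f(\nu/\nu_0)=1.$$

Let $\nu'$ be any extension of $\nu_0$ to $F$. Choose a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index and a smooth projective toroidal compactification $Y$ of $\HH_g/\Gamma'$ \cite{AMRT}. Extend $\nu'$ to $\C(Y)$. The residue field of this extension is finite over $\C(\K_p)$, so it is not ruled, by Proposition \ref{p:nu}. By Lemma \ref{l:Ab} the extension is given by a prime divisor of $Y$, whose image in $X_g$ is $X_p$.

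By Proposition \ref{p:int} this divisor lies in the boundary. A divisor over a boundary component of corank $r\geq2$ is birational to a torus bundle of rank $N_r-1>0$, so it is ruled. Thus the corank is one, and Lemma \ref{l:bd} gives $\nu'=\nu$. By (\ref{ef}) we conclude that $F=F_0$. $\square$

\subsection{Polarizations of arbitrary odd type}\label{s:any}

\textit{Proof of Theorem \ref{B}:} Let $F_0$ be the function field of the image of $Th^\pm$, and let $x\in K(D)$ have order $d_g$. Choose an orthogonal decomposition $K(D)=K_1\oplus K'$ with $x\in K_1\cong(\Z/d_g\Z)^2$, and two complementary Lagrangian subgroups $H,H'$ of $K'$.

The bundle $L$ descends to a symmetric bundle on $A/H$, of the same parity and of type $(1,\dots,1,d_g)$. It carries the level structure $H^\perp/H=K_1$, and its theta-null point is a linear projection of that of $A$. Let $\Gamma_H\supset\Gamma^\pm$ be the corresponding arithmetic group. By Theorem \ref{A}, $F_0$ contains all modular functions for $\Gamma_H$. By Galois theory, $F_0$ is the field of modular functions of a group $\Gamma_0\supset\pm\Gamma^\pm$. This group is contained in $\pm\Gamma_H$ and in $\pm\Gamma_{H'}$ for all choices.

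Let $\gamma\in\Gamma_0$. It preserves the lattices of $A/H$ and $A/H'$, hence their intersection $\Lambda$. It preserves $\kappa$, because the indices are odd. It also preserves $K_1=(H+H')^\perp$ and acts on it as $\pm1$. Thus $\gamma x=\pm x$ for every $x$ of order $d_g$.

These elements generate $K(D)$, so $K(D)$ is the direct sum of the two eigenspaces of $\gamma$. If $x$ has order $d_g$ and $x'\neq0$ lies in the other eigenspace, then $x+x'$ has order $d_g$ and lies in neither. Hence $\gamma=\pm1$ on $K(D)$, and $\Gamma_0=\pm\Gamma^\pm$. $\square$

\textit{Proof of Theorem \ref{C}:} A birational isomorphism requires $n=N_g+1$, that is $d=g^2+g+2\mp1$. For $g\geq6$ the space $\A_g(D)^\pm$ dominates $\A_g$, so it is not rational \cite{Mu2,DSS}. For $g=3,4,5$ we have $d\in\{13,15,21,23,31,33\}$. These numbers are squarefree, so $D=(1,\dots,1,d)$, and Theorem \ref{A} shows that $Th^\pm$ is not birational. For $g\leq2$ the equation has the five solutions in the statement. The first four give birational maps by Theorem \ref{A}, and the last does by \cite{Bo}. $\square$

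\end{document}
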